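\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quesA}{Question A}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\uu}[1]{\underline{\underline{#1}}}

\begin{document}

\title[Classifying spaces for virtually abelian subgroups]{Finite-dimensional classifying spaces for the virtually abelian subgroups of non-positively curved groups}
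\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every CAT(0) group has a finite-dimensional classifying space for the family of virtually abelian subgroups. This answers a question of Lafont. The result extends, for finitely generated virtually abelian subgroups, to groups acting geometrically on a proper metric space with barycenters. These include Helly groups, Garside groups and Artin groups of FC-type. For a proper semi-simple action on a proper CAT(0) space of dimension $n$, we prove that the Bredon cohomological dimension for the virtually abelian subgroups of rank at most $r$ is at most $n+r$. This bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study the dimension of classifying spaces for families of virtually abelian subgroups. Let $\cF$ be a family of subgroups of a discrete group $G$. A model for $E_{\cF}G$ is a $G$-CW-complex whose isotropy groups lie in $\cF$ and in which each member of $\cF$ has a contractible fixed point set. We write $\cd_{\cF}G$ for the corresponding Bredon cohomological dimension. Every model has dimension at least $\cd_{\cF}G$, and there is one of dimension at most $\max\{3,\cd_{\cF}G\}$ \cite{LuM}. Let $\cF_r$ be the family of finitely generated virtually abelian subgroups of rank at most $r$. Thus $E_{\cF_0}G=\underline EG$ and $E_{\cF_1}G=\uu EG$ are the spaces occurring in the Baum--Connes and Farrell--Jones conjectures. By a CAT(0) group we mean a group acting geometrically (properly, cocompactly and isometrically) on a proper CAT(0) space. The following question is due to Lafont \cite{Laf}, see also \cite{Pr}.

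\begin{quesA}
Does a CAT(0) group admit a finite-dimensional classifying space for the family of virtually abelian subgroups?
\end{quesA}

For actions on finite-dimensional CAT(0) spaces, the family $\cF_1$ was treated by L\"uck \cite{Lu}, see also \cite{Fa,DP}. Prytu\l a \cite{Pr} obtained $\cd_{\cF_r}G\le n+r+1$, where $n$ is the dimension of the space, under an extra hypothesis: each finitely generated subgroup of the commensurator of a free abelian subgroup $A$ has to normalize a subgroup commensurable with $A$. Huang and Prytu\l a \cite{HP} studied this condition for Hadamard manifolds, cube complexes and Euclidean buildings. It fails for the CAT(0) groups of Leary and Minasyan \cite{LeM}. For recent results on other classes of groups we refer to \cite{LA,FGL}. Our first theorem answers Question A, with no assumption on commensurators or on the dimension of the space.

\begin{thmA}
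Every CAT(0) group admits a finite-dimensional classifying space for the family of virtually abelian subgroups.
\end{thmA}

The proof needs only a weak form of non-positive curvature, namely an equivariant barycenter map (see Definition \ref{bary}).

\begin{thmB}
Let $G$ act geometrically on a proper metric space with a $G$-equivariant barycenter map. Then the ranks of the free abelian subgroups of $G$ are bounded, and $E_{\cF_r}G$ has a finite-dimensional model for every $r$.
\end{thmB}

Since injective metric spaces have such barycenters, we obtain the following. As far as we know, it is new even for virtually cyclic subgroups.

\begin{corC}
Let $G$ be a Helly group, for example a Garside group of finite type or an Artin group of FC-type. Then $G$ has finite-dimensional classifying spaces for its virtually cyclic subgroups and for its finitely generated virtually abelian subgroups.
\end{corC}

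For finite-dimensional CAT(0) spaces we find the optimal bound.

\begin{thmD}
Let $G$ act properly by semi-simple isometries on a proper CAT(0) space of topological dimension $n$. Then $\cd_{\cF_r}G\le n+r$ for all $r\geq 0$. Equality holds for all $0\le r\le n$ if $G$ is a product of $n$ free groups of rank two.
\end{thmD}

We combine two tools which von Puttkamer and Wu \cite{vPW} use to rule out finite models for $\uu EG$ and its quotient. One is the Mayer--Vietoris sequence of the L\"uck--Weiermann pushout. As in \cite{CMNP,Pr}, it reduces the problem to the commensurator $N$ of a free abelian subgroup $A$. The other is that translation length defines a conjugation invariant norm on $A\otimes\R$. Averaging over the unit ball of this norm is an $N$-equivariant operation on periodic maps from $A\otimes \R$ to the space, and iterating it makes any two such maps parallel in the limit. This produces an $N$-space whose packing constants do not depend on $A$. Its thin parts are controlled by a theorem of Breuillard, Green and Tao \cite{BGT}. Barycenters were used to construct flats by Descombes and Lang \cite{DL}. Allowing long displacements along a flat and only short ones across it is an idea familiar from the long thin covers of \cite{BLR}.

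\section{Review on Bredon Dimension and the L\"uck--Weiermann Construction}

In this section we collect some standard estimates and reduce our theorems to a statement about commensurators. If $\cH$ is a family of subgroups of $N$ and $L\le N$, then $\cd_{\cH}L$ and $E_{\cH}L$ refer to the members of $\cH$ contained in $L$. We have $\cd_{\cH}L\le\cd_{\cH}N$, and $\cd_{\cH}L=0$ for $L\in\cH$.

\subsection{Basic estimates}

\begin{lem}\label{ss}
Let $\cH$ be a family of subgroups of $N$.
\begin{enumerate}
\item[(a)] If there is an $N$-map from $E_{\cH}N$ to an $N$-CW-complex $Z$, then $\cd_{\cH}N\le \dim Z+\sup_{z\in Z}\cd_{\cH}N_z$.
\item[(b)] If $\cC\supseteq\cH$ is a family, then $\cd_{\cH}N\le\cd_{\cC}N+\sup_{L\in\cC}\cd_{\cH}L$.
\end{enumerate}
\end{lem}
\begin{proof}
The graph of the map makes $E_{\cH}N$ an equivariant retract of $E_{\cH}N\times Z$. The skeleta of $Z$ give a spectral sequence converging to the Bredon cohomology of this product. It has $E_1^{pq}=\prod_\sigma H^q_{\cH}(N_\sigma;M)$, where $\sigma$ runs through the orbits of $p$-cells. This proves (a). For (b) take $Z=E_{\cC}N$. Then $E_2^{pq}$ is $H^p_{\cC}(N;-)$ with coefficients $N/L\mapsto H^q_{\cH}(L;M)$.
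\end{proof}

The multiplicity of a cover is the largest number of members with a common point.

\begin{lem}\label{nerve}
Let $Y$ be an $N$-space with a continuous invariant pseudometric $d$, such that $Y^H$ is contractible for all $H\in\cH$. Let $\cU$ be an $N$-invariant cover of $Y$ by non-empty $d$-open sets, of multiplicity at most $m+1$. Then
\[
\cd_{\cH}N\le m+\sup\nolimits_L\cd_{\cH}L,
\]
where $L\le N$ runs through the groups having a finite index subgroup that stabilizes a member of $\cU$.
\end{lem}
\begin{proof}
There is an $N$-map $E_{\cH}N\to Y$, constructed cell by cell. Normalizing the functions $\min\{1,d(\cdot,Y\setminus U)\}$ gives an $N$-map from $Y$ to the nerve of $\cU$. It is continuous for the metric topology, because these functions are $1$-Lipschitz and at most $m+1$ are non-zero at any point. The identity from the weak to the metric topology is a homotopy equivalence on each fixed point set \cite{Do}. Hence $E_{\cH}N$ also maps equivariantly to the barycentric subdivision of the nerve, which is an $N$-CW-complex. The stabilizer of a simplex of the nerve permutes its finitely many vertices, so Lemma \ref{ss}(a) applies.
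\end{proof}

For a finitely generated free abelian subgroup $A\le G$, let $N_A$ be the commensurator of $A$ in $G$ and put
\[
\cC_A=\{H\le N_A \mid [H:H\cap A]<\infty\}.
\]
This is a family of subgroups of $N_A$. It is closed under passing to finite index overgroups inside $N_A$.

\begin{lem}\label{vab}
If $G$ is virtually $\Z^k$ and $A\le G$ is free abelian of rank $s$, then $\cd_{\cC_A}N_A\le k-s$.
\end{lem}
\begin{proof}
Let $G$ act geometrically on $\BE^k$, with a normal finite index subgroup $G_0\cong\Z^k$ acting by translations. Note that $G_0\le N_A$. The span $W$ of $A\cap G_0$ is a rational subspace preserved by the linear parts of $N_A$. So $N_A$ acts on $\BE^k/W$ through a crystallographic group. The subgroups with a fixed point are exactly those in $\cC_A$, and fixed point sets are affine. Thus $\BE^k/W$ is a model for $E_{\cC_A}N_A$.
\end{proof}

\subsection{Reduction to commensurators}

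Commensurability is an equivalence relation on $\cF_r\setminus\cF_{r-1}$. It is compatible with conjugation, and nested members are equivalent. The construction of L\"uck and Weiermann therefore takes the following form.

\begin{thm}[{\cite[Theorem 2.3]{LW}}]\label{LW}
Let $r\ge1$, and let $A$ run through the subgroups of $G$ isomorphic to $\Z^r$, up to conjugacy and commensurability. Let $\cG_A$ consist of $\cC_A$ and the members of $\cF_{r-1}$ contained in $N_A$. Then the homotopy pushout of
\[
\coprod_A G\times_{N_A}E_{\cG_A}N_A\longleftarrow\coprod_A G\times_{N_A}E_{\cF_{r-1}}N_A\longrightarrow E_{\cF_{r-1}}G
\]
is a model for $E_{\cF_r}G$.
\end{thm}

\begin{prop}\label{reduction}
Suppose that $\cd_{\cC_A}N_A\le D-s$ for every subgroup $A\cong\Z^s$ of $G$ with $0\le s\le r$. Then $\cd_{\cF_r}G\le D+r$.
\end{prop}
\begin{proof}
We use induction on $r$, for all groups at once. The case $r=0$ is the hypothesis for $A=1$. Let $r\ge1$, so that $\cd_{\cF_{r-1}}G\le D+r-1$. By the Mayer--Vietoris sequence of Theorem \ref{LW}, it suffices to show that $\cd_{\cG_A}N_A\le D+r$ for $A\cong\Z^r$.

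Put $\cH=\cF_{r-1}\cap\cC_A$. If $L\in\cC_A\setminus\cH$, then $L$ is virtually $\Z^r$. Lemma \ref{vab} and the induction hypothesis, applied to $L$ with $D=r$, give $\cd_{\cH}L=\cd_{\cF_{r-1}}L\le2r-1$. By Lemma \ref{ss}(b),
\[
\cd_{\cH}N_A\le(D-r)+(2r-1)=D+r-1.
\]
Checking fixed point sets shows that the homotopy pushout of
\[
E_{\cC_A}N_A\longleftarrow E_{\cH}N_A\longrightarrow E_{\cF_{r-1}}N_A
\]
is a model for $E_{\cG_A}N_A$. Its Mayer--Vietoris sequence gives the required bound.
\end{proof}

\section{Groups Acting on Finite-Dimensional CAT(0) Spaces}

In this section we prove Theorem D. Let $G$ act properly by semi-simple isometries on a proper CAT(0) space $X$ of dimension $n$. For $A\cong\Z^r$ in $G$, the Flat Torus Theorem \cite[II.7.1]{BH} says that the closed convex set $\Min(A)$ is non-empty and splits as $Y_A\times\BE^r$. The group $A$ acts trivially on $Y_A$ and as a lattice of translations on $\BE^r$. The action of the commensurator on these flats is also considered in \cite{HP,LeM}.

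\begin{prop}\label{cat0}
We have $\cd_{\cC_A}N_A\le n-r$.
\end{prop}
\begin{proof}
Write $N=N_A$, $A_k=k!\,A$ and $Y_k=Y_{A_k}$. A flat $\{y\}\times\BE^r$ in $\Min(A_k)$ is the convex hull of the orbit of any of its points under any finite index subgroup of $A_k$. So it is also one of the flats of $\Min(A_{k+1})$, and $Y_k$ is a closed convex subspace of $Y_{k+1}$. Let $Y=\bigcup_kY_k$. This is a separable, possibly incomplete, CAT(0) space. For $g\in N$ the group $gA_kg^{-1}$ contains some $A_l$, so $N$ permutes the flats and acts isometrically on $Y$.

Let $y\in Y_k$, and let $B$ be a compact subset of the flat $y$ whose $A_k$-translates cover it. If $d(y,gy)\le R$, then some element of $gA_k$ moves $B$ to within distance $R$ of $B$. By properness, such $g$ lie in finitely many cosets of $A_k$. Hence $N_y\in\cC_A$, and each ball contains only finitely many points of $Ny$.

A group $H\in\cC_A$ has a finite orbit in $Y$, since $H\cap A$ fixes $Y_1$. The closed convex hull of this orbit is a compact subset of some $Y_k$, and $H$ fixes its circumcenter. So $Y^H$ is non-empty and convex, hence contractible.

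We have $\dim Y_k+r=\dim(Y_k\times\BE^r)\le n$ by \cite{Mo}, so $\dim Y\le n-r$ by the countable sum theorem. The projection $q\colon Y\to Y/N$ is an open map of separable metric spaces with discrete fibers. Therefore $\dim Y/N\le n-r$ \cite[Theorem 1.12.7]{En}.

Around each $y\in Y$ choose an open ball $B_y$ with $gB_y\cap B_y=\emptyset$ for $g\notin N_y$. The cover $\{q(B_y)\}$ has an open refinement $\{O_j\}$ of multiplicity at most $n-r+1$, say with $\emptyset\neq O_j\subseteq q(B_{y_j})$. The $N$-translates of the sets $q^{-1}(O_j)\cap B_{y_j}$ cover $Y$ with multiplicity at most $n-r+1$, and their stabilizers lie in $\cC_A$. Now apply Lemma \ref{nerve}.
\end{proof}

\begin{proof}[Proof of Theorem D]
The upper bound follows from Propositions \ref{reduction} and \ref{cat0}. Let $F$ be free of rank two. Then $G=F^n$ acts geometrically on a product of $n$ trees. For $r<n$ we have $\cd_{\cF_r}\Z^n=n+r$ by \cite{LA}, and $\Z^n\le G$. The family $\cF_n$ consists of the subgroups of $G$ all of whose projections are cyclic, so $(\uu EF)^n$ is a model for $E_{\cF_n}G$. The group $H_2(\uu EF/F;\Z)$ has infinite rank \cite[Corollary 16]{JPL}, see also \cite[Section 5]{vPW}. By the K\"unneth formula, $H^{2n}(E_{\cF_n}G/G;\mathbb Q)\ne0$. This is Bredon cohomology with constant coefficients, so $\cd_{\cF_n}G\ge2n$.
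\end{proof}

\section{Groups Acting on Spaces with Barycenters}

In this section we prove Theorem B. We replace the space of parallel flats by a space of periodic maps, and topological dimension by a packing bound.

\subsection{Quick review on barycenters}

\begin{defn}\label{bary}
A barycenter map on a metric space $X$ assigns a point $\beta(\nu)\in X$ to each compactly supported Borel probability measure $\nu$, in such a way that $\beta(\delta_x)=x$ and
\begin{equation}\label{lip}
d(\beta(\nu),\beta(\nu'))\le\int d(x,x')\,d\lambda(x,x')
\end{equation}
for every probability measure $\lambda$ on $X\times X$ with marginals $\nu$ and $\nu'$.
\end{defn}

A complete CAT(0) space has a barycenter map which is equivariant under all isometries \cite{St}. More generally, a reversible conical geodesic bicombing on a complete space yields a barycenter map, equivariant under the isometries preserving the bicombing \cite{Na,De,Ba}. An injective metric space has such a bicombing which is preserved by all isometries \cite[Proposition 3.8]{Lang}.

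From now on $G$ acts geometrically on a proper metric space $X$ with an equivariant barycenter map $\beta$, and $x_0\in X$ is a base point.

\begin{lem}\label{basics}
The following hold.
\begin{enumerate}
\item[(a)] For $0<s<R$ there is a number $P(s,R)$ bounding the size of every subset of $X$ whose pairwise distances lie in the open interval $(s,R)$.
\item[(b)] For each $R$, the size of $\{g\in G\mid d(x,gx)<R\}$ is bounded independently of $x\in X$.
\item[(c)] Finitely generated nilpotent subgroups of $G$ are virtually abelian and quasi-isometrically embedded.
\item[(d)] The number $m=\cd_{\cF_0}G$ is finite, and free abelian subgroups of $G$ have rank at most $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) follow by translating into a compact set. By \eqref{lip}, the paths $t\mapsto\beta((1-t)\delta_x+t\delta_y)$ form an equivariant system of geodesics which fellow travel. So $G$ is semihyperbolic, and (c) follows from \cite{AB}, see also \cite[III.$\Gamma$.4]{BH}. A finite subgroup fixes the barycenter of each of its orbits, and these paths contract its fixed point set. Lemma \ref{nerve}, applied to the translates of one large ball, gives $m<\infty$. Finally, $\cd_{\cF_0}\Z^r=r$.
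\end{proof}

We also need the following consequence of the structure theorem for approximate groups.

\begin{thm}[{\cite[Corollary 11.2]{BGT}}]\label{BGT}
For every $K\ge1$ there is an integer $K'\geq 1$ with the following property. Let $\Lambda$ be generated by a finite symmetric set $\Sigma$ containing $1$. If there is a finite set $\Omega\subseteq\Lambda$ with $\Sigma^{K'}\subseteq\Omega$ and $|\Omega^2|\le K|\Omega|$, then $\Lambda$ is virtually nilpotent.
\end{thm}

\subsection{The space of periodic maps}

Fix $A\cong\Z^r$ in $G$ with $r\geq 1$, and put $N=N_A$, $\cC=\cC_A$ and $V=A\otimes\R$. For $g\in N$ there is a unique $\Delta_g\in GL(V)$ with $\Delta_ga=gag^{-1}$ for all $a$ in some finite index subgroup of $A$. The translation length
\[
\|a\|=\lim_{k\to\infty} d(x_0,a^kx_0)/k
\]
is homogeneous and subadditive on $A$. By Lemma \ref{basics}(c) it extends to a norm on $V$. Since translation length is a conjugacy invariant, each $\Delta_g$ preserves this norm.

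Call a continuous map $f\colon V\to X$ \emph{periodic} if $f(p+a)=af(p)$ for all $p\in V$ and all $a$ in some finite index subgroup of $A$. An $A$-equivariant example is
\[
p\mapsto\beta\Big(\sum_{a\in A}\theta(p-a)\,\delta_{ax_0}\Big),
\]
where $\theta\ge0$ is continuous, compactly supported and satisfies $\sum_a\theta(p-a)=1$. Let $\cZ$ be the set of periodic maps. For $f,f'\in\cZ$ the function $d(f(p),f'(p))$ is invariant under a lattice, so its supremum $d_\infty(f,f')$ is finite. We give $\cZ$ the metric $d_\infty$. The group $\widehat N=V\rtimes_\Delta N$ acts isometrically on $\cZ$ by
\[
((v,g)f)(p)=g\,f(\Delta_g^{-1}(p-v)).
\]
We abbreviate $(v,1)f$ by $vf$ and $(0,g)f$ by $gf$. Note that $f$ is equivariant for $a\in A$ exactly when $(a,a)f=f$. Periodic maps are uniformly continuous, so $V$ acts continuously.

By Lemma \ref{basics}(c), $d(x_0,f(p))$ grows linearly in $\|p\|$. So we may define $\tau(f)\in V$ as the center of mass of the density $e^{-d(x_0,f(p))}$ on $V$. The map $\tau$ is continuous and $\tau(vf)=\tau(f)+v$. In particular $V$ acts freely, and $\pi(f)=(-\tau(f))f$ is a retraction of $\cZ$ onto
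\[
Y=\tau^{-1}(0)\cong\cZ/V.
\]
We let $N$ act on $Y$ by $g\cdot f=\pi(gf)$.

\begin{lem}\label{fixed}
For every $H\in\cC$, the space $Y^H$ is contractible.
\end{lem}
\begin{proof}
Choose $H_0\le H\cap A$ normal and of finite index in $H$. The inclusion $H_0\to V$ is $H$-equivariant. As $V$ is a real vector space and $H/H_0$ is finite, it extends to a cocycle $c\colon H\to V$. Put $\widetilde H=\{(c(h),h)\mid h\in H\}\le\widehat N$.

An $A$-equivariant map has a finite $\widetilde H$-orbit. The pointwise barycenter of this orbit is a periodic map $f_0$ fixed by $\widetilde H$. The homotopy
\[
f_t(p)=\beta\big((1-t)\delta_{f(p)}+t\delta_{f_0(p)}\big)
\]
contracts $\cZ^{\widetilde H}$ to $f_0$. It remains to find a continuous section of $\pi\colon\cZ^{\widetilde H}\to Y^H$.

For $f\in Y^H$ put $c_f(h)=-\tau(hf)$, so that $(c_f(h),h)f=f$. Since $V$ acts freely, $c_f$ is a cocycle and $c_f(a)=a$ on a finite index subgroup of $H_0$. Thus $c-c_f$ vanishes on a finite index subgroup of $H$, and so it is a coboundary. Fix a linear complement $W$ of $V^H$ in $V$. There is a unique $w\in W$ with
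\[
c(h)-c_f(h)=w-\Delta_hw\qquad(h\in H).
\]
It depends linearly on the values of $c-c_f$ at finitely many generators, hence continuously on $f$. The map $wf$ is fixed by $\widetilde H$, and $f\mapsto wf$ is the desired section.
\end{proof}

\subsection{Making periodic maps parallel}

Let $\mu$ be the normalized Lebesgue measure on the unit ball of $V$. For $f\in\cZ$, let $(Sf)(p)$ be the barycenter of the image of $\mu$ under $q\mapsto f(p+q)$. By \eqref{lip},
\begin{equation}\label{smooth}
d(Sf(p),Sf'(p))\le\int d(f(p+q),f'(p+q))\,d\mu(q).
\end{equation}
Taking $f'=vf$ shows that $Sf$ is continuous. It is equivariant for every $a\in A$ for which $f$ is. So $S$ is a $1$-Lipschitz self-map of $\cZ$. It commutes with $\widehat N$, because each $\Delta_g$ preserves $\mu$.

\begin{lem}\label{parallel}
For $f,f'\in\cZ$, the functions $u_k(p)=d(S^kf(p),S^kf'(p))$ converge uniformly to a constant $\rho(f,f')\le d_\infty(f,f')$.
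\end{lem}
\begin{proof}
All $u_k$ descend to one torus $V/A'$, where $A'\le A$ has finite index. They are equicontinuous, since
\[
|u_k(p-v)-u_k(p)|\le d_\infty(f,vf)+d_\infty(f',vf').
\]
By \eqref{smooth} we have $u_{k+j}\le\mu^{*j}*u_k$. In particular, $\max u_k$ decreases to a limit $\rho$. The Fourier coefficients of $\mu$ at the non-trivial characters of the torus have modulus less than $1$. Hence $\mu^{*j}*u_k$ tends uniformly to the mean of $u_k$ as $j\to\infty$, and so this mean is at least $\rho$. It follows that the non-negative functions $\max u_k-u_k$ tend to $0$ in $L^1$. By equicontinuity they tend to $0$ uniformly.
\end{proof}

Thus $\rho$ is an $\widehat N$-invariant pseudometric on $\cZ$. Since it can be computed at the single point $p=0$, it inherits the bounded geometry of $X$.

\begin{lem}\label{packing}
\leavevmode
\begin{enumerate}
\item[(a)] A subset of $\cZ$ whose pairwise $\rho$-distances lie in $(s,R)$ has at most $P(s,R)$ elements.
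\item[(b)] For $f\in\cZ$ and $R>0$, the set $\{g\in N\mid\rho(f,gf)<R\}$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
Given finitely many $f_i$ as in (a), the points $S^kf_i(0)$ have pairwise distances in $(s,R)$ for large $k$. So (a) follows from Lemma \ref{basics}(a). Next, $\rho(f,gf)=\lim_k d(z_k,gz_k)$, where $z_k=S^kf(0)$. Hence Lemma \ref{basics}(b) bounds the size of every finite subset of the set in (b).
\end{proof}

On $Y$ we use the pseudometric
\[
\bar\rho(f,f')=\inf_{v\in V}\rho(f,vf').
\]
It is $N$-invariant, and it is continuous because $\bar\rho\le d_\infty$.

\subsection{A uniform Margulis lemma}

Let $K=9^mP(1/3,4)$, let $K'$ be given by Theorem \ref{BGT}, and put $\varepsilon=1/K'$. These constants do not depend on $A$.

\begin{prop}\label{margulis}
For each $f\in Y$, the group
\[
\Lambda(f)=\langle\, g\in N\mid\bar\rho(f,g\cdot f)<\varepsilon\,\rangle
\]
is finitely generated and virtually abelian.
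\end{prop}
\begin{proof}
Write $\Lambda=\Lambda(f)$. For $R,T>0$ put
\[
B(R,T)=\{g\in\Lambda\mid\rho(f,(v,g)f)<R\text{ for some }v\in V\text{ with }\|v\|\le T\}.
\]
Since $N$ preserves the norm, these sets are symmetric, contain $1$, and satisfy
\[
B(R,T)B(R',T')\subseteq B(R+R',T+T').
\]
They are finite by Lemma \ref{packing}(b), because $\rho(f,gf)\le d_\infty(f,vf)+\rho(f,(v,g)f)$.

We claim that
\begin{equation}\label{doubling}
|B(2,2T)|\le K\,|B(1,T)|\qquad\text{for all }T>0.
\end{equation}
By comparing volumes, the ball of radius $2T$ in $V$ is covered by at most $9^r$ sets of diameter at most $T$. By Lemma \ref{packing}(a), the open $\rho$-ball of radius $2$ about $f$ is covered by at most $P(1/3,4)$ sets of diameter at most $2/3$. For each $g\in B(2,2T)$ choose $v_g$ as in the definition, and label $g$ by a pair of these sets containing $v_g$ and $(v_g,g)f$. There are at most $K$ labels. If $g$ and $h$ have the same label, then
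\[
(v_g,g)^{-1}(v_h,h)=(\Delta_g^{-1}(v_h-v_g),\,g^{-1}h)
\]
moves $f$ by less than $1$, and $\|v_h-v_g\|\le T$. So $g^{-1}h\in B(1,T)$, which proves \eqref{doubling}.

Let $A'\le A$ be a finite index subgroup for which $f$ is equivariant. Then $A'\le\Lambda$. Choose $T$ so large that $A'$ is $T$-dense in $V$ and is generated by elements of norm at most $T$. These generators lie in $\Sigma=B(\varepsilon,T)$, since $(a,a)f=f$. Suppose that $\rho(f,(v,g)f)<\varepsilon$, and pick $a\in A'$ with $\|v-a\|\le T$. From
\[
(a,a)^{-1}(v,g)=(v-a,a^{-1}g)
\]
we get $a^{-1}g\in\Sigma$. Therefore $\Sigma$ generates $\Lambda$.

Now $\Omega=B(1,K'T)$ contains $\Sigma^{K'}$, and $|\Omega^2|\le K|\Omega|$ by \eqref{doubling}. So $\Lambda$ is virtually nilpotent by Theorem \ref{BGT}, and virtually abelian by Lemma \ref{basics}(c).
\end{proof}

\begin{prop}\label{uniform}
We have $\cd_{\cC}N\le P(\varepsilon/3,\varepsilon)+m$.
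\end{prop}
\begin{proof}
Choose a maximal set of points $y_j\in Y$ whose $N$-orbits are pairwise at $\bar\rho$-distance at least $\varepsilon/2$. Let $B_j$ be the open $\bar\rho$-ball of radius $\varepsilon/2$ about $y_j$, and put $U_j=\Lambda(y_j)\cdot B_j$. By maximality, the $N$-translates of the sets $U_j$ form a cover $\cU$ of $Y$.

If $g\cdot B_j$ meets $B_j$, then $g\in\Lambda(y_j)$. Hence $U_j$ has stabilizer $\Lambda(y_j)$, and its distinct translates are disjoint. Suppose that $y\in Y$ lies in a translate of $U_j$ for each $j\in J$. Then there are $f_j\in\widehat Ny_j$ with $\rho(y,f_j)<\varepsilon/2$. Their pairwise $\rho$-distances lie in $[\varepsilon/2,\varepsilon)$, so $|J|\le P(\varepsilon/3,\varepsilon)$ by Lemma \ref{packing}(a). This bounds the multiplicity of $\cU$.

Let $L\le N$ have a finite index subgroup stabilizing a member of $\cU$. By Proposition \ref{margulis} and Lemma \ref{basics}(d), $L$ is virtually $\Z^k$ with $k\le m$. It commensurates $A\cap L$, so $\cd_{\cC}L\le m$ by Lemma \ref{vab}. The claim now follows from Lemmas \ref{nerve} and \ref{fixed}.
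\end{proof}

\begin{proof}[Proof of Theorem B]
The ranks are at most $m$ by Lemma \ref{basics}(d). The bound in Proposition \ref{uniform} does not depend on $A$, and it also holds for $A=1$. So Proposition \ref{reduction} applies with $D=P(\varepsilon/3,\varepsilon)+2m$.
\end{proof}

\begin{proof}[Proof of Theorem A and Corollary C]
Abelian subgroups of a CAT(0) group are finitely generated \cite[II.7.6]{BH}. Hence its virtually abelian subgroups form the family $\cF_m$, and Theorem B applies. A Helly group acts geometrically on a proper injective metric space \cite{CCGHO}, so Theorem B applies to it as well. Garside groups of finite type and Artin groups of FC-type are Helly by \cite{HO}.
\end{proof}

\begin{rem}
Lafont also asked for a finitely generated group with a finite-dimensional model for $\underline EG$ but none for $\uu EG$ \cite[46.4]{Laf}. We do not settle that question. Theorem B shows that such a group cannot embed in a CAT(0) group or in a Helly group.
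\end{rem}

\begin{thebibliography}{CCGHO}

\bibitem[AB95]{AB} J. M. Alonso and M. R. Bridson, \emph{Semihyperbolic groups}, Proc. London Math. Soc. 70 (1995).

\bibitem[BLR08]{BLR} A. Bartels, W. L\"uck and H. Reich, \emph{Equivariant covers for hyperbolic groups}, Geom. Topol. 12 (2008).

\bibitem[Bas18]{Ba} G. Basso, \emph{Fixed point theorems for metric spaces with a conical geodesic bicombing}, Ergodic Theory Dynam. Systems 38 (2018).

\bibitem[BGT12]{BGT} E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. IH\'ES 116 (2012).

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CCGHO]{CCGHO} J. Chalopin, V. Chepoi, A. Genevois, H. Hirai and D. Osajda, \emph{Helly groups}, Geom. Topol. 29 (2025).

\bibitem[CMNP17]{CMNP} G. Corob Cook, V. Moreno, B. Nucinkis and F. Pasini, \emph{On the dimension of classifying spaces for families of abelian subgroups}, Homology Homotopy Appl. 19 (2017).

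\bibitem[DP15]{DP} D. Degrijse and N. Petrosyan, \emph{Bredon cohomological dimensions for groups acting on CAT(0)-spaces}, Groups Geom. Dyn. 9 (2015).

\bibitem[Des16]{De} D. Descombes, \emph{Asymptotic rank of spaces with bicombings}, Math. Z. 284 (2016).

\bibitem[DL16]{DL} D. Descombes and U. Lang, \emph{Flats in spaces with convex geodesic bicombings}, Anal. Geom. Metr. Spaces 4 (2016).

\bibitem[Dow52]{Do} C. H. Dowker, \emph{Topology of metric complexes}, Amer. J. Math. 74 (1952).

\bibitem[Eng78]{En} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem[Far10]{Fa} D. Farley, \emph{Constructions of $E_{\mathcal{VC}}$ and $E_{\mathcal{FBC}}$ for groups acting on CAT(0) spaces}, Algebr. Geom. Topol. 10 (2010).

\bibitem[FGL26]{FGL} R. Flores, J. Gonz\'alez-Meneses and P. L. Le\'on \'Alvarez, \emph{Classifying spaces for families of virtually abelian subgroups of surface braid groups}, arXiv:2604.15243.

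\bibitem[HO21]{HO} J. Huang and D. Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. 225 (2021).

\bibitem[HP20]{HP} J. Huang and T. Prytu\l a, \emph{Commensurators of abelian subgroups in CAT(0) groups}, Math. Z. 296 (2020).

\bibitem[JL06]{JPL} D. Juan-Pineda and I. J. Leary, \emph{On classifying spaces for the family of virtually cyclic subgroups}, Contemp. Math. 407 (2006).

\bibitem[Laf08]{Laf} J.-F. Lafont, \emph{Construction of classifying spaces with isotropy in prescribed families of subgroups}, in: Guido's book of conjectures, Enseign. Math. 54 (2008).

\bibitem[Lan13]{Lang} U. Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. 5 (2013).

\bibitem[LM21]{LeM} I. J. Leary and A. Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom. Topol. 25 (2021).

\bibitem[Le\'o24]{LA} P. L. Le\'on \'Alvarez, \emph{Classifying spaces for families of abelian subgroups of braid groups, RAAGs and graphs of abelian groups}, Glasg. Math. J. 66 (2024).

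\bibitem[L\"uc09]{Lu} W. L\"uck, \emph{On the classifying space of the family of virtually cyclic subgroups for CAT(0)-groups}, M\"unster J. Math. 2 (2009).

\bibitem[LM00]{LuM} W. L\"uck and D. Meintrup, \emph{On the universal space for group actions with compact isotropy}, Contemp. Math. 258 (2000).

\bibitem[LW12]{LW} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012).

\bibitem[Mor53]{Mo} K. Morita, \emph{On the dimension of product spaces}, Amer. J. Math. 75 (1953).

\bibitem[Nav13]{Na} A. Navas, \emph{An $L^1$ ergodic theorem with values in a non-positively curved space via a canonical barycenter map}, Ergodic Theory Dynam. Systems 33 (2013).

\bibitem[Pry21]{Pr} T. Prytu\l a, \emph{Bredon cohomological dimension for virtually abelian stabilisers for CAT(0) groups}, J. Topol. Anal. 13 (2021), arXiv:1810.08924.

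\bibitem[PW18]{vPW} T. von Puttkamer and X. Wu, \emph{Some results related to finiteness properties of groups for families of subgroups}, arXiv preprint, July 2018.

\bibitem[Stu03]{St} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).

\end{thebibliography}

\end{document}
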